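\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\follmer}{F\"ollmer}

\begin{document}

\title{On pathwise variation for \cadlag{} functions\\ in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiu and Cont proved that an $\R^m$-valued \cadlag{} function has quadratic variation in \follmer's sense exactly when its quadratic sums converge in the Skorokhod topology. We give a necessary and sufficient condition for this equivalence to hold for Banach-valued functions and variations of any order $p>1$, along any given sequence of partitions with vanishing mesh. For the projective tensor quadratic variation, the condition says that every continuous quadratic form on the state space is a difference of two non-negative ones. In an infinite-dimensional $L^r$ space the equivalence is true for $r\geq2$. It is false for $r<2$, even among continuous functions with bounded quadratic sums.
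\end{abstract}

\tableofcontents

\section{Variation along a sequence of partitions}

\follmer{} \cite{F} discovered that It\^o's formula is a statement about individual paths. Given partitions $\pi_n=(t_i)$ with vanishing mesh, he considered real \cadlag{} functions $x$ for which the measures
\[
\mu_n=\sum_{t_i\in\pi_n}(x(t_{i+1})-x(t_i))^2\,\delta_{t_i}
\]
have a vague limit, whose distribution function $[x]$ satisfies
\begin{equation}\label{eq.jump}
[x](0)=0,\qquad \Delta[x](t)=(\Delta x(t))^2\quad(t>0).
\end{equation}
For such $x$ and any $f\in C^2(\R)$, the left Riemann sums of $f'(x)\,dx$ converge and It\^o's formula holds. Condition \eqref{eq.jump} does not follow from vague convergence \cite{CJMS}. Chiu and Cont \cite{CC} showed that the two requirements together amount to a single one: the distribution functions of the $\mu_n$ converge in the Skorokhod $J_1$ topology. They obtained the same result in $\R^m$, and took it as the definition of quadratic variation in \cite{CC2}. A third notion, uniform convergence of the stopped quadratic sums, is known to agree with \follmer's for continuous functions \cite{DOS} and for nested partitions which exhaust the jumps \cite[Sec.~6]{V}; see also \cite[Prop.~2.17]{ALP}.

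\follmer's calculus has been extended in two directions. Variations of order $p\neq2$ are used for continuous paths in \cite{CP,CJ,C}. Hirai \cite{H1,H2} treats \cadlag{} paths in a Banach space by means of a tensor quadratic variation, for which there is an earlier probabilistic theory \cite{DR}. In \cite{H1,H2} the variation is a pointwise limit, and the analogue of \eqref{eq.jump} is again a hypothesis. The proof in \cite{CC} uses real increasing functions and finitely many coordinates, so it does not apply there.

Here we determine exactly how far the theorem of Chiu and Cont extends. We replace the square by any continuous map $\Phi$ between Banach spaces which is positively homogeneous of degree $p>1$. Skorokhod convergence is then always equivalent to locally uniform convergence of the stopped sums, and it always implies the jump condition. Our main result, Theorem~\ref{thm.main}, states that it is equivalent to \follmer's definition \emph{if and only if} there is a constant $C$ with
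\[
\Big\|\sum_{j\leq k}\Phi(v_j)\Big\|\leq C\,\Big\|\sum_{j\leq m}\Phi(v_j)\Big\|
\qquad\text{for all }k\leq m\text{ and all }v_1,\dots,v_m.
\]
We also find the exact condition for the smaller class of paths with bounded $p$-th power sums, which is the class used in Hirai's It\^o formula. Most of the work lies in the necessity of these conditions, because the counterexample has to be built along a prescribed sequence of partitions with no structure. For the projective tensor square, the inequality turns out to be equivalent to a property of Banach spaces studied by Kalton, Konyagin and Vesel\'y \cite{KKV}.

\medskip
{\bf Outline} Section~\ref{sec.main} compares five definitions of variation and proves the main theorem. Section~\ref{sec.tensor} translates it, for tensor variations, into a condition on the state space. Section~\ref{sec.app} draws consequences for pathwise integrals, for partitions whose mesh does not vanish, and for stochastic processes.

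\section{Pathwise variation for \cadlag{} functions}\label{sec.main}

Fix a sequence $\pi$ of finite partitions $\pi_n=(0=t^n_0<\dots<t^n_{k_n})$ such that $t^n_{k_n}\to\infty$ and $\max\{t^n_{i+1}-t^n_i:t^n_i\leq T\}\to0$ for each $T$. They need not be nested. We omit the superscript $n$, call $[t_i,t_{i+1}]$ a \emph{cell}, and put $\tau_n(t):=\max(\pi_n\cap[0,t))$ for $t>0$.

Let $E,G$ be real Banach spaces, let $p>1$, and let $\Phi:E\to G$ be continuous with $\Phi(\lambda v)=\lambda^p\Phi(v)$ for $\lambda\geq0$. After multiplying $\Phi$ by a constant we may assume $\|\Phi(v)\|\leq\|v\|^p$. Write $\D(E)$ for the space of \cadlag{} functions $[0,\infty)\to E$. For $x\in\D(E)$ set
\begin{gather*}
\delta_ix:=x(t_{i+1})-x(t_i),\qquad \delta^t_ix:=x(t_{i+1}\wedge t)-x(t_i\wedge t),\\
q_n(t):=\sum_{t_i\leq t}\Phi(\delta_ix),\qquad s_n(t):=\sum_i\Phi(\delta_i^tx).
\end{gather*}
We write $q_n^x$ and $s_n^x$ when the path has to be named. The increments of $x$ on a bounded interval lie in a compact set, on which $\Phi$ is uniformly continuous. By right-continuity of $x$, therefore,
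\begin{equation}\label{eq.qs}
u_n\to t,\ u_n\geq t\quad\Longrightarrow\quad q_n(u_n)-s_n(u_n)\to0 .
\end{equation}
In particular $(q_n)$ and $(s_n)$ have the same pointwise limits.

\begin{definition}\label{def.classes}
A function $A\in\D(G)$ is \emph{admissible} for $x\in\D(E)$ if $A(0)=0$ and $\Delta A(t)=\Phi(\Delta x(t))$ for all $t>0$. We write
\begin{itemize}
\item $x\in\Q_0^\pi$ if, for some admissible $A$, $\int\psi q_n\,dt\to\int\psi A\,dt$ for all $\psi\in C_c^\infty((0,\infty))$;
\item $x\in\Q_1^\pi$ if, for some admissible $A$, $q_n(t)\to A(t)$ for a dense set of $t$;
\item $x\in\Q_2^\pi$ if, for some admissible $A$, $q_n(t)\to A(t)$ for every $t$;
\item $x\in\Q^\pi$ if $(q_n)$ converges in the $J_1$ topology of $\D(G)$;
\item $x\in\Q_u^\pi$ if $(s_n)$ converges locally uniformly.
\end{itemize}
Finally, $x\in\B^\pi$ if $V(T):=\sup_n\sum_{t_i\leq T}\|\delta_ix\|^p$ is finite for every $T$.
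\end{definition}

For $\Phi(v)=v^2$ on $\R$, \follmer's class lies between $\Q_2^\pi$ and $\Q_0^\pi$, since $\int\psi q_n\,dt$ is the integral of $t\mapsto\int_t^\infty\psi$ against $\mu_n$. No jump condition is imposed in $\Q^\pi$ or $\Q_u^\pi$.

We use two standard descriptions of $J_1$ convergence $f_n\to f$ \cite[Ch.~3, Prop.~5.3 and 6.5]{EK}. The first is that $\lambda_n\to\mathrm{id}$ and $f_n-f\circ\lambda_n\to0$ locally uniformly, for some increasing homeomorphisms $\lambda_n$ of $[0,\infty)$. The second, with $f(0-):=f(0)$, is that the following hold whenever $u_n\to t$ and $u'_n\to t$:
\begin{itemize}
\item[(S1)] $\min\{\|f_n(u_n)-f(t)\|,\|f_n(u_n)-f(t-)\|\}\to0$;
\item[(S2)] if $f_n(u_n)\to f(t)$ and $u'_n\geq u_n$, then $f_n(u_n')\to f(t)$;
\item[(S3)] if $f_n(u_n)\to f(t-)$ and $u'_n\leq u_n$, then $f_n(u_n')\to f(t-)$.
\end{itemize}
The next lemma rests on an observation of \cite{CC}: a jump of the limit at $t$ can only come from the cell which starts at $\tau_n(t)$.

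\begin{lemma}\label{lem.J1}
Let $A\in\D(G)$. Then $q_n\to A$ in $J_1$ if and only if $q_n(u_n)\to A(0)$ whenever $u_n\to0$, and
\begin{equation}\label{eq.crit}
q_n(u_n)-A(t-)-\Delta A(t)\I_{\{u_n\geq\tau_n(t)\}}\to0\qquad\text{whenever }u_n\to t>0.
\end{equation}
\end{lemma}

\begin{proof}
The stated conditions give (S1), and they give (S2) and (S3) when $t=0$ or $\Delta A(t)=0$. If $\Delta A(t)\neq0$, they show that the hypothesis of (S2) forces $u_n\geq\tau_n(t)$ for large $n$, and that of (S3) forces $u_n<\tau_n(t)$. The same inequality then holds for $u'_n$, and (S2) and (S3) follow.

Conversely, let $q_n\to A$ in $J_1$, with time changes $\lambda_n$. There is nothing to prove unless $t>0$ and $\Delta A(t)\neq0$. In that case $\theta_n:=\lambda_n^{-1}(t)\to t$ and $\Delta q_n(\theta_n)\to\Delta A(t)$. So for large $n$, $\theta_n$ is a partition point $t_i$ with $\delta_ix$ bounded away from $0$. If $t_i\neq\tau_n(t)$, then $t_i$ and $t_{i+1}$ are both $<t$ or both $\geq t$, and $\delta_ix$ would tend to $0$ along such $n$. Hence $\theta_n=\tau_n(t)$ for large $n$. Thus $\lambda_n(u_n)\geq t$ exactly when $u_n\geq\tau_n(t)$, which gives \eqref{eq.crit}.
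\end{proof}

\begin{proposition}\label{prop.unif}
$\Q^\pi=\Q_u^\pi\subset\Q_0^\pi\cap\Q_2^\pi$, and for $x\in\Q^\pi$ all the limits agree.
\end{proposition}

\begin{proof}
Suppose that $s_n\to A$ locally uniformly, so that $A\in\D(G)$. Let $u_n\to t$ and let $\rho_n$ be the first point of $\pi_n$ strictly after $u_n$. Then $\rho_n\to t$ and $q_n(u_n)=s_n(\rho_n)=A(\rho_n)+o(1)$. For $t>0$ we have $\rho_n\geq t$ exactly when $u_n\geq\tau_n(t)$. By Lemma~\ref{lem.J1}, $q_n\to A$ in $J_1$.

Now suppose that $q_n\to A$ in $J_1$. If $s_n$ does not converge to $A$ locally uniformly, then along a subsequence there are $u_n\to t$ with $\|s_n(u_n)-A(u_n)\|$ bounded away from $0$. We may assume that $u_n\geq t$ for all $n$, or that $u_n<t$ for all $n$. In the first case $s_n(u_n)\to A(t)$, by \eqref{eq.qs} and Lemma~\ref{lem.J1}. In the second, let $t_i\leq u_n<t_{i+1}$. Then $t_{i-1}\to t$ and $t_{i-1}<\tau_n(t)$, so
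\[
s_n(u_n)=q_n(t_{i-1})+\Phi(x(u_n)-x(t_i))\to A(t-).
\]
In both cases $A(u_n)$ has the same limit as $s_n(u_n)$, a contradiction.

For $x\in\Q^\pi_u$, the limit $A$ is admissible because $s_n(0)=0$ and, for large $n$,
\begin{equation}\label{eq.ds}
\Delta s_n(t)=\Phi\big(x(t)-x(\tau_n(t))\big)-\Phi\big(x(t-)-x(\tau_n(t))\big),
\end{equation}
which tends to $\Phi(\Delta x(t))$. So $x\in\Q_2^\pi$ by \eqref{eq.qs}, and $x\in\Q_0^\pi$ by bounded convergence.
\end{proof}

The reverse inclusions depend on $\Phi$.

\begin{definition}\label{def.normal}
Consider the inequality
\begin{equation}\label{eq.normal}
\Big\|\sum_{j\in J}\Phi(v_j)\Big\|\leq C\,\Big\|\sum_{j=1}^m\Phi(v_j)\Big\|+\eps\sum_{j=1}^m\|v_j\|^p,
\end{equation}
required for all $m$, all $v_1,\dots,v_m\in E$ and all $J\subset\{1,\dots,m\}$. We call $\Phi$ \emph{normal} if it holds with $\eps=0$ and some $C$. We call $\Phi$ \emph{almost normal} if for each $\eps>0$ it holds with some $C=C(\eps)$.
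\end{definition}

In the language of ordered Banach spaces, the first condition says that the convex cone generated by $\Phi(E)$ is normal.

\begin{proposition}\label{prop.suff}
Let $x\in\Q_0^\pi\cup\Q_1^\pi$, with admissible limit $A$. Suppose that $\Phi$ is normal, or that $\Phi$ is almost normal and $x\in\B^\pi$. Then $q_n\to A$ in $J_1$.
\end{proposition}

\begin{proof}
Take $C,\eps$ as in \eqref{eq.normal}. In the normal case the terms containing $\eps$ below are absent. Let $u_n\to t>0$ and $\eta>0$. Choose $0<h<t\wedge1$ such that $\|A-A(t-)\|\leq\eta$ on $(t-h,t)$ and $\|A-A(t)\|\leq\eta$ on $(t,t+h)$. There are probability measures $\alpha$ and $\beta$, with compact supports in $(t-h,t)$ and $(t,t+h)$ respectively, such that
\[
a_n:=\int q_n\,d\alpha\to\int A\,d\alpha,\qquad b_n:=\int q_n\,d\beta\to\int A\,d\beta.
\]
Indeed, we can use smooth densities if $x\in\Q_0^\pi$ and point masses if $x\in\Q_1^\pi$.

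The function $w(u):=\beta([u,\infty))-\alpha([u,\infty))$ takes values in $[0,1]$, equals $1$ between the two supports, and vanishes after $t+h$. Put $v_i:=w(t_i)^{1/p}\delta_ix$. For large $n$, both $u_n$ and $\tau_n(t)$ lie strictly between the supports, and then
\[
b_n-a_n=\sum_i\Phi(v_i),\qquad q_n(u_n)-a_n=\sum_{t_i\leq u_n}\Phi(v_i).
\]
Let $d_n$ be the term with $t_i=\tau_n(t)$. It tends to $\Phi(\Delta x(t))=\Delta A(t)$. Applying \eqref{eq.normal} to the remaining vectors $v_i$ gives
\[
\big\|q_n(u_n)-a_n-d_n\I_{\{u_n\geq\tau_n(t)\}}\big\|\leq C\|b_n-a_n-d_n\|+\eps V(t+1).
\]
So the upper limit of the norm of the expression in \eqref{eq.crit} is at most $(2C+1)\eta+\eps V(t+1)$. Let $\eta\to0$, and then $\eps\to0$.

For $t=0$, the same argument with $a_n=d_n=0$ and $w(u)=\beta([u,\infty))$ gives $q_n(u_n)\to0=A(0)$. Lemma~\ref{lem.J1} completes the proof.
\end{proof}

To prove necessity we turn a family which violates \eqref{eq.normal} into a path. The path is made of small saw teeth, each contributing one term $\Phi(z)$ for a certain range of $n$. The order in which the teeth appear as $n$ grows can be chosen independently of their order in time. We use the first order to keep the total sum small for every $n$, and the second to make a partial sum large for one $n$.

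\begin{lemma}\label{lem.block}
Let $v_1,\dots,v_m\in E$ and $J\subset\{1,\dots,m\}$, and put
\[
S:=\sum_{j=1}^m\Phi(v_j),\qquad S_J:=\sum_{j\in J}\Phi(v_j),\qquad W:=\sum_{j=1}^m\|v_j\|^p.
\]
Let $I\subset(0,\infty)$ be a bounded open interval, $N\geq1$ and $\eps>0$. There is a Lipschitz function $y:[0,\infty)\to E$, with compact support in $I$ and $\sup\|y\|\leq\eps$, such that:
\begin{itemize}
\item[(a)] $y$ vanishes on $\pi_n$ for $n\leq N$, and for every $n$ each cell with $\delta_iy\neq0$ is contained in $I$;
\item[(b)] for every $n$, $\|\sum_i\Phi(\delta_iy)\|\leq\|S\|+\eps$ and $\sum_i\|\delta_iy\|^p\leq2W$;
\item[(c)] $\|q_n^y(u)-S_J\|\leq\eps$ for some $n>N$ and some $u\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $M$ and $\eta>0$ with $(3/M+\eta)W\leq\eps$ and $(W/M)^{1/p}\leq\eps$. Let $L:=Mm$, and let $z_1,\dots,z_L$ be the list $M^{-1/p}v_1,\dots,M^{-1/p}v_m$ repeated $M$ times. Fix $u\in I$ and disjoint non-degenerate compact intervals $K_1,\dots,K_L\subset I\setminus\{u\}$, with $K_l$ to the left of $u$ exactly when $z_l$ comes from an index $j\in J$. Choose $N_0\geq N$ such that, for $n>N_0$, $\pi_n$ meets every component of $I\setminus(\{u\}\cup\bigcup_lK_l)$. For a real function $g$ put $U_n^\pm(g):=\sum_i((\delta_ig)^\pm)^p$.

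\emph{Switching the teeth on.} For $l=1,\dots,L$ in turn, choose $b_l<c_l$ in the interior of $K_l$ such that $[b_l,c_l]$ misses the finite set $\bigcup_{n\leq N_{l-1}}\pi_n$, and let
\[
h_l(t):=\frac{c_l-t}{c_l-b_l}\,\I_{[b_l,c_l]}(t).
\]
For large $n$, $h_l$ has one positive increment along $\pi_n$, and it tends to $1$. The negative increments tend to $0$ uniformly and have total size at most $1$. Since $p>1$, there is $N_l>N_{l-1}$ with
\[
|U_n^+(h_l)-1|+U_n^-(h_l)\leq\eta\qquad(n\geq N_l).
\]

\emph{Switching them off.} Again for $l=1,\dots,L$ in turn, choose $a_l<b_l$ in $K_l$ such that $[a_l,b_l)$ misses $\bigcup_{n\leq N_{L+l-1}}\pi_n$, and let
\[
g_l(t):=\frac{t-a_l}{b_l-a_l}\,\I_{[a_l,b_l)}(t)+h_l(t).
\]
Then $g_l=h_l$ on $\pi_n$ for $n\leq N_{L+l-1}$. Since $g_l$ is Lipschitz with compact support, there is $N_{L+l}>N_{L+l-1}$ with
\[
U_n^+(g_l)+U_n^-(g_l)\leq\eta\qquad(n\geq N_{L+l}).
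\]
Moreover $U_n^\pm(g_l)\leq1$ for all $n$, because $g_l$ rises from $0$ to $1$ and then falls to $0$.

\emph{The estimates.} Let $y:=\sum_lg_lz_l$. Then $\sup\|y\|\leq\eps$, and $y$ vanishes on $\pi_n$ for $n\leq N_0$. Fix $n>N_0$. A cell meets at most one of the sets $K_1,\dots,K_L,\{u\}$, and if it meets one it lies in $I$. This proves (a) and the bound $\sum_i\|\delta_iy\|^p\leq2\sum_l\|z_l\|^p=2W$. It also gives
\[
\sum_i\Phi(\delta_iy)=\sum_lZ_l,\qquad Z_l:=U_n^+(g_l)\Phi(z_l)+U_n^-(g_l)\Phi(-z_l).
\]
Say that $l$ is \emph{on} if $N_l\leq n\leq N_{L+l-1}$, and \emph{off} if $n\leq N_{l-1}$ or $n\geq N_{L+l}$. Up to an error of norm at most $\eta\|z_l\|^p$, $Z_l$ equals $\Phi(z_l)$ if $l$ is on and $0$ if $l$ is off. Since $N_0<\dots<N_{2L}$, at most one $l$ is neither on nor off, and for it $\|Z_l\|\leq2W/M$.

The indices which are on are consecutive. Any $m$ consecutive terms $\Phi(z_l)$ add up to $S/M$, and fewer than $m$ consecutive terms have a sum of norm at most $W/M$. Therefore
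\[
\Big\|\sum_lZ_l\Big\|\leq\|S\|+\frac WM+\frac{2W}M+\eta W\leq\|S\|+\eps,
\]
which proves (b). For $n=N_L$ every index is on, and $q_n^y(u)$ is the sum of the $Z_l$ with $K_l$ to the left of $u$. This sum is within $\eta W$ of $S_J$, which proves (c).
\end{proof}

\begin{proposition}\label{prop.nec}
If $\Phi$ is not normal, there is a continuous $x\in\Q_0^\pi\cap\Q_2^\pi$, with limit $A=0$, which does not belong to $\Q^\pi$. If $\Phi$ is not almost normal, $x$ can also be taken in $\B^\pi$.
\end{proposition}

\begin{proof}
Let $\eps_k:=2^{-k-3}$ for $k\geq1$, so that $\sum_k\eps_k=1/8$. Take a family which violates \eqref{eq.normal} with $C=1/\eps_k$ and $\eps=0$. After rescaling, it satisfies $\|S_J\|=1$ and $\|S\|\leq\eps_k$ in the notation of Lemma~\ref{lem.block}. Denote its value of $W$ by $W_k$. If $\Phi$ is not almost normal, the families can be chosen to violate \eqref{eq.normal} with a fixed $\eps=\eps_*>0$, and then also $W_k\leq1/\eps_*$.

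Choose open intervals $I_k\subset(2^{-k},2^{1-k})$ with $|I_k|W_k\leq\eps_k$. Put $\nu_1:=1$. Given $\nu_k$, let $y_k$ be the function which Lemma~\ref{lem.block} provides for the $k$-th family and $(I,N,\eps)=(I_k,\nu_k,\eps_k)$. Since $y_k$ is Lipschitz, $\sum_i\|\delta_iy_k\|^p\to0$ as $n\to\infty$. Choose $\nu_{k+1}>\nu_k$ such that this sum is at most $\eps_k$ for $n>\nu_{k+1}$.

The series $x:=\sum_ky_k$ converges uniformly, so $x$ is continuous. By (a), at most one $y_k$ has a non-zero increment on a given cell. Hence $q_n^x=\sum_kq_n^{y_k}$. If $t\notin I_k$, then $q_n^{y_k}(t)$ is either $0$ or the full sum in (b). Thus
\[
\|q_n^{y_k}(t)\|\leq2\eps_k\quad(t\notin I_k),\qquad \|q_n^{y_k}(t)\|\leq2W_k\quad(t\in I_k).
\]
Each $q_n^{y_k}(t)$ tends to $0$, and $t$ lies in at most one $I_k$. By dominated convergence, $q_n^x(t)\to0$ for every $t$. Also $\|q^x_n\|\leq\frac14+2\sum_kW_k\I_{I_k}$, which is locally integrable. So $x\in\Q_0^\pi\cap\Q_2^\pi$ with $A=0$.

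By (c) there are $n_k>\nu_k$ and $u_k\in I_k$ with
\[
\|q^x_{n_k}(u_k)\|\geq1-2\sum_j\eps_j=\tfrac34.
\]
If $x$ were in $\Q^\pi$, the $J_1$ limit would be $0$ by Proposition~\ref{prop.unif}, and the convergence would be locally uniform. Hence $x\notin\Q^\pi$.

Finally, let $\nu_k<n\leq\nu_{k+1}$. The $y_j$ with $j>k$ vanish on $\pi_n$, so $\sum_i\|\delta_ix\|^p\leq2W_k+\sum_{j<k}\eps_j$. If $(W_k)$ is bounded, then $x\in\B^\pi$.
\end{proof}

\begin{theorem}\label{thm.main}
Let $\Phi:E\to G$ be a continuous map between real Banach spaces, positively homogeneous of degree $p>1$. Let $\pi$ be any sequence of partitions as above.
\begin{enumerate}
\item[(i)] $(q_n)$ converges in $J_1$ if and only if $(s_n)$ converges locally uniformly. The two limits are then equal and admissible, and $x\in\Q_0^\pi\cap\Q_1^\pi\cap\Q_2^\pi$.
\item[(ii)] $\Q_0^\pi=\Q_1^\pi=\Q_2^\pi=\Q^\pi=\Q_u^\pi$ if and only if $\Phi$ is normal.
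\item[(iii)] These five classes have the same intersection with $\B^\pi$ if and only if $\Phi$ is almost normal.
\item[(iv)] When the classes in (ii) or (iii) coincide, so do the limits. When they do not, the counterexample can be taken continuous, in $(\Q_0^\pi\cap\Q_2^\pi)\setminus\Q^\pi$, with limit $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop.unif}, \ref{prop.suff} and \ref{prop.nec} with the inclusion $\Q_2^\pi\subset\Q_1^\pi$.
\end{proof}

Thus the validity of the equivalence does not depend on $\pi$, although the classes themselves do. For real-valued $\Phi$ the criterion is explicit.

\begin{corollary}\label{cor.real}
Let $G=\R$. If $\Phi$ does not change sign, the five classes coincide. If it does, they fail to coincide even within $\B^\pi$.
\end{corollary}

\begin{proof}
In the first case \eqref{eq.normal} holds with $C=1$ and $\eps=0$. In the second, choose $v_1,v_2$ with $\Phi(v_1)=1=-\Phi(v_2)$. They violate \eqref{eq.normal} for small $\eps$, whatever $C$ is.
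\end{proof}

\begin{remark}
The case $\Phi(v)=v^2$ on $\R$ contains the main theorem of \cite{CC}. It also shows that, when the mesh vanishes, the uniform convergence used by Vovk \cite{V} is equivalent to \follmer's definition without nesting or exhaustion of the jumps. The corollary covers $\Phi(v)=\|v\|^p$ for every $p>1$ and every Banach space. On the other hand, the equivalence fails along every $\pi$ for the signed cubic variation on $\R$, and for the covariation $\Phi(a,b)=ab$ on $\R^2$ considered by itself.
\end{remark}

\section{Tensor variation for Banach-valued functions}\label{sec.tensor}

In this section $p\geq2$ is an integer, $G$ is the completed $p$-fold projective tensor power of $E$, and $\Phi(v)=v^{\otimes p}$. Bounded $p$-linear maps on $E$ correspond isometrically to bounded linear maps on $G$. In particular, the continuous $p$-homogeneous polynomials on $E$ are the functions $T\circ\Phi$ with $T\in G^*$.

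For $p=2$, a path has strong projective tensor quadratic variation in the sense of \cite{H1} when it lies in $\Q_2^\pi$ and its limit has locally finite variation. The It\^o formula of \cite{H1} also assumes $x\in\B^\pi$. On $\B^\pi$ finite variation is automatic, since each $q_n$ has variation at most $V(T)$ on $[0,T]$. The paths of Proposition~\ref{prop.nec} have limit $0$, so they satisfy Hirai's definition.

The following is an instance of the duality of Grosberg and Krein \cite{GK} between normal and generating cones. We include the proof.

\begin{lemma}\label{lem.dual}
$\Phi$ is normal if and only if every continuous $p$-homogeneous polynomial on $E$ is a difference of two non-negative continuous $p$-homogeneous polynomials.
\end{lemma}

\begin{proof}
Let $\K\subset G$ be the convex cone of finite sums $\sum\Phi(v_j)$. Normality means that $\|a\|\leq C\|b\|$ whenever $a$ and $b-a$ lie in $\K$.

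Suppose that the decompositions exist. Let $T\in G^*$, and write $T=T_1-T_2$ on $\K$, with $T_1,T_2\in G^*$ non-negative on $\K$. If $a,b-a\in\K$ and $\|b\|\leq1$, then $|T(a)|\leq(T_1+T_2)(b)\leq\|T_1+T_2\|$. The set of all such $a$ is weakly bounded, hence bounded. Normality follows by scaling.

Conversely, let $\Phi$ be normal and $\|T\|\leq1$. For $b\in\K$ put $\chi(b):=\sup\{T(a):a,b-a\in\K\}$. Then $\chi$ is superadditive and positively homogeneous, and $\max\{0,T(b)\}\leq\chi(b)\leq C\|b\|$. Hence
\[
\gamma(z):=\inf_{b\in\K}\big(C\|z+b\|-\chi(b)\big)
\]
is sublinear on $G$, with $|\gamma(z)|\leq C\|z\|$. By the Hahn--Banach theorem there is a linear $T_1\leq\gamma$, and it is bounded. For $b\in\K$ we have $-T_1(b)\leq\gamma(-b)\leq-\chi(b)$. So $T_1$ and $T_1-T$ are both non-negative on $\K$.
\end{proof}

For $p=2$ this is property (D) of \cite{KKV}, where it is shown to fail in infinite-dimensional $L^r$ spaces with $r<2$. To reach the paths used in Hirai's formula we need a stronger failure.

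\begin{lemma}\label{lem.had}
If $p=2$ and $E$ is an infinite-dimensional $L^r$ space with $1\leq r<2$, then $\Phi$ is not almost normal.
\end{lemma}

\begin{proof}
For every $d$, $E$ contains an isometric copy of $\ell_r^d$ which is the range of a projection of norm one. Projective norms of tensors over this copy can be computed in $\ell_r^d$. We take $d=m^2$, with $m$ a power of $2$, and identify tensors with $d\times d$ matrices.

Let $(H_{ab})$ be an $m\times m$ Hadamard matrix: its entries are $\pm1$ and its rows are orthogonal. For $1\leq a,b\leq m$ define $u_{ab}\in\R^{m\times m}$ by $u_{ab}(i,j):=\I_{\{i=a\}}H_{bj}$. These vectors form an orthogonal basis, with $\|u_{ab}\|_2^2=m$ and $\|u_{ab}\|_r=m^{1/r}$. Hence $\sum_{a,b}u_{ab}\otimes u_{ab}=m\,\mathrm{Id}$, and this tensor has projective norm at most $m^3$.

Now let $F:=\sum_{a,b}u_{ab}\otimes u_{ba}$. Its entries are $F_{(i,j),(k,l)}=H_{kj}H_{il}=\pm1$, so it has norm $1$ as an operator $\ell_1\to\ell_\infty$. The matrix $F/m$ permutes the $u_{ab}$, so $F$ has norm $m$ on $\ell_2$. By the Riesz--Thorin theorem, the bilinear form with matrix $F$ has norm at most $m^{2-2/r}$ on $\ell_r\times\ell_r$. Its value on the tensor $F$ is the sum of the squared entries, namely $m^4$. So $F$ has projective norm at least $m^{2+2/r}$.

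Consider the $2m^2$ vectors $v_{ab}^\pm:=\frac12m^{-1-1/r}(u_{ab}\pm u_{ba})$. Each has norm at most $1/m$, so their squared norms add up to at most $2$. Moreover
\[
S^\pm:=\sum_{a,b}\Phi(v_{ab}^\pm)=\tfrac12m^{-2-2/r}(m\,\mathrm{Id}\pm F).
\]
Thus $\|S^++S^-\|\leq m^{1-2/r}$ and $\|S^+\|\geq\frac12(1-m^{1-2/r})$. Since $m^{1-2/r}\to0$, no constant $C$ satisfies \eqref{eq.normal} with $\eps=1/8$.
\end{proof}

\begin{theorem}\label{thm.tensor}
For the projective tensor variation of order $p$ on $E\neq\{0\}$, along any $\pi$:
\begin{enumerate}
\item[(i)] The five classes coincide if and only if every continuous $p$-homogeneous polynomial on $E$ is a difference of two non-negative ones.
\item[(ii)] They coincide if $p$ is even and $E$ is a Hilbert space. If $p$ is odd, they fail to coincide even within $\B^\pi$.
\item[(iii)] For $p=2$, they coincide if and only if every bounded symmetric operator $E\to E^*$ factors through a Hilbert space. This holds if $E$ has type $2$, and if $E=C(K)$ with $K$ compact.
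\item[(iv)] For $p=2$ and an infinite-dimensional $L^r$ space, they coincide if $2\leq r\leq\infty$. If $1\leq r<2$, there is a continuous path in $\Q_2^\pi\cap\B^\pi$, with zero tensor quadratic variation, for which $(q_n)$ does not converge in $J_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{thm.main} and Lemma~\ref{lem.dual}. In a Hilbert space with $p$ even, $\|v\|^p$ is a polynomial, and any $P$ decomposes as $c\|v\|^p-(c\|v\|^p-P(v))$ with $c$ large. If $p$ is odd, a pair $v,-v$ with $v\neq0$ shows that $\Phi$ is not almost normal. This proves (ii).

For $p=2$, the condition in (i) is equivalent to the factorisation property by \cite[Cor.~1.3]{KKV}. By \cite[Thm.~1.6]{KKV} it holds in spaces of type $2$, in $C(K)$, and in $L^r$ for $2\leq r\leq\infty$. The last assertion follows from Lemma~\ref{lem.had} and Proposition~\ref{prop.nec}.
\end{proof}

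\begin{remark}
The tensor norm matters. For even $p$, H\"older's inequality shows that the injective norm of $\sum v_j^{\otimes p}$ is $\sup\{\sum\xi(v_j)^p:\xi\in E^*,\|\xi\|\leq1\}$. With that norm $\Phi$ is normal, and the five classes coincide in every Banach space. For the projective norm and even $p\geq4$, we have not determined which $L^r$ spaces satisfy the condition in (i).
\end{remark}

In $\R^m$, Skorokhod convergence can be checked on coordinates \cite[Sec.~3]{CC}. In a Hilbert space one scalar condition has to be added. As a by-product, Hirai's weak and strong projective quadratic variations agree there.

\begin{proposition}\label{prop.hilbert}
Let $p=2$, let $E$ be a separable Hilbert space with orthonormal basis $(e_j)$, and put $x^j:=\langle x,e_j\rangle$. The following are equivalent:
\begin{enumerate}
\item[(i)] $x\in\Q^\pi$.
\item[(ii)] For some admissible $A$, $s_n(t)\to A(t)$ weakly in $G$ for every $t$.
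\item[(iii)] All $x^j$ and $x^j+x^k$ have quadratic variation in \follmer's sense, and
\[
\limsup_n\sum_i\|\delta_i^Tx\|^2\leq\sum_j[x^j](T)<\infty\qquad(T=1,2,\dots).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm.main} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), apply the functionals $v\otimes v'\mapsto\langle v,e\rangle\langle v',e\rangle$ with $e=e_j$ and $e=e_j+e_k$. Then apply the trace, which is the pointwise sum of these functionals over $e=e_j$.

Assume (iii) and fix an integer $T$. Let $P_d$ be the orthogonal projection onto the span of $e_1,\dots,e_d$, with $P_0=0$, and let $P'_d:=\mathrm{Id}-P_d$. By Corollary~\ref{cor.real} and polarisation, $s_n^{P_dx}$ converges uniformly on $[0,T]$. For $t\leq T$, at most one non-zero $\delta_i^tx$ differs from $\delta_i^Tx$. Hence
\[
\limsup_n\sup_{t\leq T}\sum_i\|P_d'\delta_i^tx\|^2\leq\kappa_d:=\sum_{j>d}[x^j](T)+4\sup_{[0,T]}\|P_d'x\|^2.
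\]
Since $x([0,T])$ is relatively compact, $\kappa_d\to0$. We have $\|\Phi(v)-\Phi(P_dv)\|\leq2\|v\|\|P_d'v\|$, so the Cauchy--Schwarz inequality gives
\[
\limsup_n\sup_{[0,T]}\|s_n^x-s_n^{P_dx}\|\leq2\sqrt{\kappa_0\kappa_d}.
\]
Thus $(s_n^x)$ is uniformly Cauchy on $[0,T]$, and $x\in\Q_u^\pi=\Q^\pi$.
\end{proof}

\section{Applications}\label{sec.app}

We first show that Skorokhod convergence is exactly what makes pathwise integrals converge uniformly. Let $\Phi$ be as in Section~\ref{sec.tensor}. For a Banach space $Y$ and $f:E\to Y$ of class $C^p$ in the Fr\'echet sense, define the compensated Riemann sums of \cite{CP} and the Taylor remainder by
\begin{align*}
I_n^f(t)&:=\sum_i\sum_{k=1}^{p-1}\frac1{k!}D^kf(x(t_i))(\delta_i^tx)^{\otimes k},\\
R(a,b)&:=f(b)-\sum_{k=0}^p\frac1{k!}D^kf(a)(b-a)^{\otimes k}.
\end{align*}
With pointwise limits, the formula below is due to Hirai \cite{H1} for $p=2$, and to Cont and Perkowski \cite{CP} for continuous paths in finite dimension. Its proof follows \follmer's argument \cite{F}.

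\begin{property}\label{prop.ito}
Let $x\in\B^\pi$. Then $x\in\Q^\pi$ if and only if $(I_n^f)$ converges locally uniformly for every $Y$ and every $f\in C^p(E,Y)$. In that case, with $A=\lim q_n$ and $I^f=\lim I_n^f$,
\[
f(x(t))-f(x(0))=I^f(t)+\frac1{p!}\int_{(0,t]}D^pf(x(s-))\,dA(s)+\sum_{0<s\leq t}R(x(s-),x(s)).
\]
\end{property}

\begin{proof}
Fix $T$ and put $g:=D^pf\circ x$. For large $n$ and all $t\leq T$,
\begin{equation}\label{eq.taylor}
f(x(t))-f(x(0))=I_n^f(t)+\frac1{p!}\sum_ig(t_i)\Phi(\delta_i^tx)+\sum_iR\big(x(t_i\wedge t),x(t_{i+1}\wedge t)\big).
\end{equation}
For $f=\Phi$ the middle term is $s_n(t)$ and $R=0$. So locally uniform convergence of $I_n^\Phi$ gives $x\in\Q_u^\pi=\Q^\pi$.

Conversely, let $x\in\Q^\pi$. The number $V_*:=\sup_n\sup_{t\leq T}\sum_i\|\delta_i^tx\|^p$ is finite, and $\sum_{s\leq T}\|\Delta x(s)\|^p\leq V_*$. We claim that
\[
\sum_ig(t_i)\Phi(\delta_i^tx)\to\int_{(0,t]}g(s-)\,dA(s)\quad\text{uniformly on }[0,T]
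\]
for every \cadlag{} $g$ with values in $\mathcal L(G,Y)$. Both sides are bounded by a constant times $\sup_{[0,T]}\|g\|$, and $g$ is a uniform limit of step functions on $[0,T]$. So it suffices to take $g=\Lambda\I_{[a,\infty)}$. The sum is then $\Lambda(s_n(t)-s_n(t\wedge a_n))$, where $a_n:=\min(\pi_n\cap[a,\infty))$. By Theorem~\ref{thm.main}(i) and right-continuity of $A$, it converges uniformly to $\Lambda(A(t)-A(t\wedge a))$. This proves the claim.

Let $\omega$ be the modulus of continuity of $D^pf$ on the closed convex hull of $x([0,T])$, which is compact. On this set $\|R(a,b)\|\leq\omega(\|b-a\|)\|b-a\|^p$. Fix $\eps>0$. For each of the finitely many $s\leq T$ with $\|\Delta x(s)\|\geq\eps$, the term with $t_i=\tau_n(s)$ in the last sum of \eqref{eq.taylor} converges to $R(x(s-),x(s))\I_{\{t\geq s\}}$, uniformly in $t$. For large $n$, all other terms have $\|\delta_i^tx\|\leq2\eps$ for every $t\leq T$, so together they contribute at most $\omega(2\eps)V_*$. The jumps of size less than $\eps$ contribute at most $\omega(\eps)V_*$ to the series in the statement. Letting $\eps\to0$, we see that the last sum in \eqref{eq.taylor} converges uniformly to that series.
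\end{proof}

By Theorem~\ref{thm.main}(iii), the Riemann sums in Hirai's formula therefore converge locally uniformly, for all $x\in\Q_2^\pi\cap\B^\pi$ and all $f$, exactly when $v\mapsto v\otimes v$ is almost normal. In an infinite-dimensional $L^r$ space this happens exactly when $r\geq2$.

We now return to a general $\Phi$. Partitions adapted to a path, such as those in \cite{V,H1}, need not have vanishing mesh. The uniform characterisation still holds for them under a weak assumption, which is part of the hypotheses of Hirai's formula and is void for continuous paths.

\begin{property}
Let $\Phi$ be normal, and drop the assumption on the mesh of $\pi$. Suppose that $x(\tau_n(t))\to x(t-)$ at each jump time $t$ of $x$. Then $(s_n)$ converges pointwise to an admissible function if and only if it converges locally uniformly.
\end{property}

\begin{proof}
By \eqref{eq.ds}, $\Delta s_n(t)\to\Phi(\Delta x(t))$ for all $t>0$. So a locally uniform limit is admissible. Conversely, if $s_n\to A$ pointwise with $A$ admissible, it follows that $s_n(t-)\to A(t-)$ for all $t>0$.

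Fix $T$ and $\eps>0$, and let $\omega$ be the modulus of continuity of $\Phi$ on the set of increments of $x$ in $[0,T]$. Cut $[0,T)$ into finitely many intervals $[a,b)$ on which $x$ and $A$ oscillate by at most $\eps$. For $t\in[a,b)$, let $\sigma_n(t)$ be the sum of $\Phi(\delta_ix)$ over the cells contained in $[a,t]$. At most two cells have $a$ or $t$ in their interior, so $\|s_n(t)-s_n(a)-\sigma_n(t)\|\leq2\omega(\eps)$. By normality, $\|\sigma_n(t)\|\leq C\|\sigma_n(t')\|$ for $t\leq t'<b$. Letting $t'\uparrow b$ gives
\[
\|s_n(t)-s_n(a)\|\leq C\|s_n(b-)-s_n(a)\|+2(C+1)\omega(\eps).
\]
Hence $\limsup_n\sup_{[0,T)}\|s_n-A\|\leq(C+1)(\eps+2\omega(\eps))$, which tends to $0$ with $\eps$.
\end{proof}

Finally we extend the characterisation of processes with finite quadratic variation in \cite[Sec.~4]{CC}. The mesh of $\pi$ is again assumed to vanish.

\begin{theorem}
Let $E$ and $G$ be separable and $\Phi$ normal. For an $E$-valued \cadlag{} process $X$, the following are equivalent, and the limits agree:
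\begin{enumerate}
\item[(i)] There is a \cadlag{} process $A$, almost surely admissible for $X$, such that $q_n^X(t)\to A(t)$ in probability for a dense set of $t$.
\item[(ii)] $(q_n^X)$ converges in probability in the $J_1$ topology.
\item[(iii)] $(s_n^X)$ converges uniformly on compacts in probability.
\end{enumerate}
If $\Phi$ is not normal, there is a process which satisfies (i) but neither (ii) nor (iii).
\end{theorem}

\begin{proof}
A sequence converges in probability to $A$ if and only if every subsequence has a further subsequence which converges to $A$ almost surely. Under (i), a diagonal argument makes this convergence simultaneous at all times of a countable dense set. A subsequence of $\pi$ again has vanishing mesh, so Theorem~\ref{thm.main} applies along it, path by path. It converts each of the three modes of almost sure convergence into the other two, with the same admissible limit. For the last assertion, take the deterministic path of Proposition~\ref{prop.nec}.
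\end{proof}

\end{document}
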